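# Sharp bounds on the bare Pomeron intercept in the eikonal representation of diffraction scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

The set of bare Pomeron intercepts $1+\varepsilon^B$ compatible with $\sigma_{tot}$ and $\sigma_{el}$ at two energies is determined without a fit. For an eikonal with one energy-dependent radius and non-decreasing opacity, with any profile and any number of Good–Walker states, this set is a half-line with an elementary end point. For one channel and a profile log-concave in $b$ and log-convex in $b^2$, it is the interval between the Gaussian and exponential values. The one-to-one correspondence between the opacity and $\sigma_{el}/\sigma_{tot}$ is proved for all log-concave profiles. A lower bound is also derived for any positive sum of linear Regge poles, whatever their form factors and slopes. The CDF data at 546 GeV and the TOTEM data at 13 TeV give $\varepsilon^B\ge0.113\pm0.006$ for a single radius and $\varepsilon^B\ge0.107\pm0.008$ for Regge poles.

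---

The rise of hadronic cross sections is usually attributed to a Pomeron with intercept above one. How far above is an old question. A single "soft" pole describes the total cross sections with $\varepsilon\simeq0.08$ [1], whereas the "hard" Pomeron of perturbative QCD [2] has a much larger exponent. Rescattering slows the growth, so the quantity to compare with theory is the exponent $\varepsilon^B$ of the bare exchange, which is not measured directly.

Goloskokov, Kuleshov and Selyugin [3] proposed to obtain it from the ratio $\delta(s)=\sigma_{el}/\sigma_{tot}$. They observed numerically that this ratio fixes the opacity of a Gaussian eikonal, and found $\varepsilon^B\simeq0.15$ from the CDF data. A second family of profiles gave $0.14\pm0.01$, and they concluded that the result hardly depends on the model.

Later determinations are fits within particular models, and they differ considerably. Eikonal and $U$-matrix fits to the LHC data give values from $0.09$ to $0.13$ [4,5]. A two-channel eikonal gives $0.13$ [6], and models with Pomeron interactions use $0.2$–$0.4$ [7]. The extremal intercepts of [8] are also obtained by fitting, and those of [9] are effective exponents at fixed impact parameter. Recently Li [10] derived parameter-free tests of single-scale eikonals from the diffraction dip. These tests disfavour the simplest profiles but do not restrict the intercept. We know of no earlier determination of the range of $\varepsilon^B$ over all profiles and all diffractive eigenstates.

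It will be shown that this range can be found exactly for single-scale eikonals, the setting of [3]. The lower limit is model independent, while an upper limit requires further assumptions on the profile and on diffraction. We then give up the single scale and obtain a lower bound for Regge poles with general residues. The three results are marked (A), (B) and (C).

We shall use the following measurements.

| Experiment | $\sqrt s$ | $\sigma_{tot}$ (mb) | $\delta$ |
|---|---|---|---|
| CDF [11] | 546 GeV | $61.26\pm0.93$ | $0.210\pm0.002$ |
| CDF [11] | 1.8 TeV | $80.03\pm2.24$ | $0.246\pm0.004$ |
| TOTEM [12] | 13 TeV | $110.6\pm3.4$ | $0.281\pm0.009$ |
| ATLAS [13] | 13 TeV | $104.7\pm1.1$ | $0.257\pm0.012$ |

As in [3], the real part of the amplitude is neglected. We also identify $pp$ with $p\bar p$ at these energies. The elastic amplitude in impact-parameter space is then

$$T(s,\mathbf b)=\big\langle 1-e^{-\chi_a(s,\mathbf b)}\big\rangle ,\qquad \chi_a\ge0 . \tag{1}$$

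The brackets denote an average, with energy-independent probabilities, over pairs $a$ of diffractive eigenstates [14]. There may be one such pair, several, or a continuum. The total, elastic and bare cross sections are

$$\sigma_{tot}=2\int T\,d^2b,\qquad \sigma_{el}=\int T^2d^2b,\qquad \sigma_B=2\Big\langle\int\chi_a\,d^2b\Big\rangle<\infty . \tag{2}$$

For two energies $s_1<s_2$ we write

$$Y=\ln\frac{s_2}{s_1},\qquad r=\frac{\sigma_{tot}(s_2)}{\sigma_{tot}(s_1)},\qquad m_i=2\delta(s_i),\qquad L(x)=-\ln(1-x), \tag{3}$$

and assume $m_1<m_2$, as in the data. The number $m=2\delta$ is the mean value of $T$ in the probability distribution $T\,d^2b/\!\int T\,d^2b$.

Let us begin with single-scale eikonals,

$$\chi_a(s,\mathbf b)=X(s)\,f_a\big(\mathbf b/R(s)\big). \tag{4}$$

The profiles $f_a\ge0$ are arbitrary and may differ between eigenstates. No law is assumed for $R(s)$. Since $\sigma_B\propto XR^2$, the bare exponent is defined by

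$$e^{\varepsilon^BY}=\kappa\lambda,\qquad \kappa=\frac{R^2(s_2)}{R^2(s_1)},\qquad \lambda=\frac{X(s_2)}{X(s_1)} . \tag{5}$$

We require $\lambda\ge1$, which means that the amplitude at fixed $\mathbf b/R$ does not fall with energy.

The simplest example is a one-channel grey disc. Inside it $T=m$ and $\chi=L(m)$, so that $\sigma_B=\sigma_{tot}L(m)/m$. Its bare exponent is

$$\varepsilon_D=\frac1Y\ln\left[r\,\frac{\delta(s_1)}{\delta(s_2)}\,\frac{\ln\big(1-2\delta(s_2)\big)}{\ln\big(1-2\delta(s_1)\big)}\right]. \tag{6}$$

To compare other models with the disc, take any amplitude of the form (1) and reduce all its eikonals at $s_2$ by a factor $\lambda\ge1$. The function $S^{1/\lambda}$ is concave in $S$, so Jensen's inequality for the average over $a$ gives

$$T_\lambda(\mathbf b)\equiv\big\langle1-e^{-\chi_a(s_2,\mathbf b)/\lambda}\big\rangle\ \ge\ u\big(T(s_2,\mathbf b)\big),\qquad u(x)=1-(1-x)^{1/\lambda}. \tag{7}$$

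All Taylor coefficients of $u$ are non-negative and $u(0)=0$. Hence $u(x)/x$ and $u^2(x)/x$ are convex on $[0,1]$. We apply Jensen's inequality to these two functions, with the distribution proportional to $T(s_2,\mathbf b)\,d^2b$, in which $T$ has mean $m_2$. This gives

$$2\int T_\lambda\,d^2b\ge\frac{v}{m_2}\,\sigma_{tot}(s_2),\qquad \int T_\lambda^2\,d^2b\ge\frac{v^2}{m_2^2}\,\sigma_{el}(s_2), \tag{8}$$

where

$$v=u(m_2)\le m_2,\qquad \lambda=L(m_2)/L(v).$$

For the eikonal (4) we have $T_\lambda(\mathbf b)=T(s_1,\mathbf b/\sqrt\kappa)$. The left-hand sides of (8) are then $\kappa\sigma_{tot}(s_1)$ and $\kappa\sigma_{el}(s_1)$. Since $\sigma_{el}(s_2)/\sigma_{el}(s_1)=rm_2/m_1$, we obtain

$$\kappa\ge\frac{rv}{m_2},\qquad \kappa\ge\frac{rv^2}{m_1m_2}, \tag{9}$$

and after multiplication by $\lambda$,

$$e^{\varepsilon^BY}\ge r\,\frac{L(m_2)}{m_2}\,\max\left\{\frac{v}{L(v)},\ \frac{v^2}{m_1L(v)}\right\}. \tag{10}$$

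The function $x/L(x)$ decreases. If $v\le m_1$, the first entry in (10) is therefore at least $m_1/L(m_1)$.

The derivative of $x^2/L(x)$ is positive wherever

$$\frac{(1-x)L(x)}{x}=1-\sum_{n\ge1}\frac{x^n}{n(n+1)}$$

exceeds $1/2$. This expression decreases and equals $0.516$ at $x=0.7$. If $m_1\le v\le m_2\le0.7$, the second entry in (10) is therefore at least $m_1/L(m_1)$. In both cases $\varepsilon^B\ge\varepsilon_D$.

Conversely, take a disc which has opacity $X$ with probability $w$ and is transparent with probability $1-w$. For any $w$ with $m_2<w\le1$, the choice

$$\pi R^2(s_i)=\frac{\sigma_{tot}(s_i)}{2m_i},\qquad X(s_i)=L(m_i/w) \tag{11}$$

reproduces all four cross sections and has $\lambda>1$. Here $\kappa$ does not depend on $w$. The ratio $\lambda=L(m_2/w)/L(m_1/w)$ is continuous in $w$, gives (6) at $w=1$, and tends to infinity as $w\to m_2$. We have proved the first result.

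**(A)** *Let $\delta(s_1)<\delta(s_2)\le0.35$. Among all amplitudes (1), (4) with non-decreasing opacity, the bare exponents that reproduce $\sigma_{tot}$ and $\sigma_{el}$ at both energies fill exactly the half-line $\varepsilon^B\ge\varepsilon_D$.*

The condition on the opacity cannot be dropped. In the limit of a black core surrounded by a wide dilute halo, $\sigma_B$ is proportional to $\sigma_{tot}-2\sigma_{el}$. Such a model can imitate the data with a smaller exponent, at the price of a falling $X(s)$.

Now let us turn to the case studied in [3], a single channel with a bounded, radial, non-increasing profile $f(b)$. We put $R=1$ and introduce

$$I(X)=\int\big(1-e^{-Xf}\big)d^2b,\qquad A(y)=\text{area}\{f>e^{-y}\}.$$

The reference profiles will be $f_\nu=\exp(-b^{2/\nu})$ with $\nu>0$. The Gaussian corresponds to $\nu=1$ and the exponential to $\nu=2$. For $f_\nu$, the function $A^{1/\nu}$ is proportional to $\max(y,0)$.

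We call $f$ *broader* than $f_\nu$ if $\ln f$ is a convex function of $b^{2/\nu}$. We call it *narrower* if $\ln f$ is concave in that variable, the value $-\infty$ being allowed. Passing to the inverse function, we see that $A^{1/\nu}$ is convex on the whole axis in the first case. In the second case it is concave on the half-line where it is positive.

Suppose first that $f$ is narrower than some $f_\nu$, so that $A$ is log-concave. Integration over level sets gives

$$I(X)=\int A(y)\,k(\ln X-y)\,dy,\qquad k(z)=\exp(z-e^z). \tag{12}$$

By Prékopa's theorem [15], integrating a log-concave function over some of its variables leaves a log-concave function. The kernel $k$ is log-concave, so $p(X)=XI'/I$ is non-increasing. Moreover, $p$ is analytic, is smaller than $1$, and tends to $1$ as $X\to0$. It cannot be constant on an interval, so it decreases strictly.

Since $\int T^2d^2b=2I(X)-I(2X)$, we have

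$$m(X)=2-\frac{I(2X)}{I(X)},\qquad X\frac{dm}{dX}=\frac{I(2X)}{I(X)}\,\big[p(X)-p(2X)\big]>0 . \tag{13}$$

Clearly $m\to0$ as $X\to0$. At large $X$, the concavity of $A^{1/\nu}$ gives $I=O(\ln^\nu X)$, so $p\to0$ and $m\to1$. Thus every $\delta$ between $0$ and $1/2$ corresponds to exactly one opacity. This proves the correspondence observed in [3], in particular for every log-concave profile.

Some restriction on the profile is necessary. Let $f=1$ on a unit area and $f=\zeta$ on a further area $1/\zeta$. As $\zeta\to0$,

$$m(X)\to\frac{(1-e^{-X})^2}{X+1-e^{-X}},$$

which is not monotonic.

For the reference profiles,

$$I_\nu(X)=\pi\,\Gamma(1+\nu)\sum_{n\ge1}\frac{(-1)^{n+1}X^n}{n^\nu\,n!}.$$

By (13), we may regard $W_\nu=\ln[X/I_\nu(X)]$ as a smooth function of $m$. The ratio $\sigma_B/\sigma_{tot}$ is proportional to $X/I(X)$, so the profile $f_\nu$ yields the exponent

$$\varepsilon(\nu)=\frac1Y\big[\ln r+W_\nu(m_2)-W_\nu(m_1)\big]. \tag{14}$$

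For any other profile that fits the same four cross sections,

$$\big[\varepsilon^B-\varepsilon(\nu)\big]Y=G\big(X(s_2)\big)-G\big(X(s_1)\big),\qquad G(X)=\ln\frac{X}{I(X)}-W_\nu\big(m(X)\big).$$

It remains to find the sign of $G'$.

We have $X\,\partial T/\partial X=h(T)$, where $h(x)=(1-x)L(x)$. The logarithmic derivatives of $\int T$ and $\int T^2$ with respect to $X$ are

$$p=\frac{\int h(T)\,d^2b}{\int T\,d^2b},\qquad q=\frac{2\int T\,h(T)\,d^2b}{m\int T\,d^2b},$$

and $X\,dm/dX=m(q-p)$. Fix $X$ and put $K=mW_\nu'(m)$. This number equals $(1-p)/(q-p)$ evaluated for $f_\nu$ at the same $m$, so it is positive by (13). Then

$$XG'=1-p-K(q-p)=1-\frac{\int\psi(T)\,d^2b}{\int T\,d^2b},\qquad \psi(x)=\Big(1-K+\frac{2Kx}{m}\Big)h(x). \tag{15}$$

Direct differentiation gives

$$\psi'''(x)=-\frac{1-K+2K(3-2x)/m}{(1-x)^2}<0,\qquad 0\le x<1, \tag{16}$$

because $(3-2x)/m\ge1$. Hence $\psi'$ is concave.

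Let $\widetilde T$ be the amplitude with profile $f_\nu$ whose opacity and radius are chosen to give the same $\int T$ and $\int T^2$. For it the expression (15) vanishes. Define

$$D(x)=\text{area}\{T>x\}-\text{area}\{\widetilde T>x\}.$$

Then

$$\int_0^1D\,dx=\int_0^1xD\,dx=0,\qquad XG'\int T\,d^2b=-\int_0^1\psi'(x)D(x)\,dx . \tag{17}$$

We now use the classical method of counting sign changes [16]. In the variable $y=\ln[X/L(x)]$, the two areas in $D$, raised to the power $1/\nu$, are $A^{1/\nu}(y)$ and $c\max(y-y_0,0)$ for some constants $c>0$ and $y_0$.

Let $f$ be broader than $f_\nu$. Then $D$ can be negative only for $y>y_0$, where the difference of these two functions is convex. So the set where $D<0$ is an interval. If it is empty, (17) forces $D=0$ almost everywhere and $G'=0$.

Otherwise, let $l(x)$ be the straight line that meets $\psi'$ at the two ends of this interval in $x$. The upper end is below $1$ because both eikonals are bounded. By concavity, $\psi'-l$ is non-negative inside the interval and non-positive outside it. Therefore

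$$\int_0^1\psi'D\,dx=\int_0^1(\psi'-l)D\,dx\le0 ,$$

and $G'\ge0$.

If $f$ is narrower than $f_\nu$, then $D$ can be positive only where $A>0$, and there the difference of the two functions is concave. The set where $D>0$ is an interval, and the same argument gives $G'\le0$. In this case $X(s_2)>X(s_1)$ follows from (13).

Finally, the profiles $f_\nu$ with $1\le\nu\le2$ are broader than $f_1$ and narrower than $f_2$, and $\varepsilon(\nu)$ is continuous in $\nu$. We arrive at the second result.

**(B)** *For a single channel, $\varepsilon^B\le\varepsilon(\nu)$ if the profile is narrower than $f_\nu$. If it is broader and the opacity does not decrease, $\varepsilon^B\ge\varepsilon(\nu)$. For profiles log-concave in $b$ and log-convex in $b^2$, the exponents that reproduce the four cross sections fill exactly the interval*

$$\varepsilon_G\equiv\varepsilon(1)\ \le\ \varepsilon^B\ \le\ \varepsilon(2)\equiv\varepsilon_E . \tag{18}$$

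This class contains both families of [3], the Gaussian and $\exp(-\mu\sqrt{b^2+b_0^2})$. It also contains the overlap of two dipole form factors,

$$b^3K_3(b)\propto\int_0^\infty\tau^2e^{-\tau-b^2/4\tau}\,d\tau ,$$

which is log-convex in $b^2$ by Hölder's inequality and log-concave in $b$ by Prékopa's theorem.

A Regge pole with a non-Gaussian residue does not have the form (4), because its profile changes shape with energy. Neither does a sum of poles, or a set of eigenstates whose radii grow at different rates. To cover these cases, consider

$$\chi_a(s,\mathbf b)=\int d\mu_a(j)\,g_j\big(s,|\mathbf b-\mathbf b_j|\big),\qquad g_j(s,\rho)=\frac{e^{\varepsilon_j\eta}}{4\pi\alpha_j'\eta}\exp\Big(-\frac{\rho^2}{4\alpha_j'\eta}\Big), \tag{19}$$

where $\eta=\ln(s/s_0)$ and $s_0<s_1$. Here $\mu_a$ is any finite positive measure on the centres $\mathbf b_j$, the slopes $\alpha'_j>0$ and the exponents $\varepsilon_j\le\varepsilon^B$.

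Equation (19) describes any sum of terms $\beta_j(t)(s/s_0)^{\varepsilon_j+\alpha_j't}$ whose residues are Fourier transforms of positive distributions. Exponential, monopole and dipole vertices are of this kind, as are their products. Secondary trajectories are allowed when their net contribution has this positive form. The leading intercept is $1+\varepsilon^B$.

We now set

$$\kappa=\frac{\ln(s_2/s_0)}{\ln(s_1/s_0)},\qquad \lambda=\frac{e^{\varepsilon^BY}}{\kappa}.$$

Whatever its slope, every term in (19) satisfies $g_j(s_2,\rho)\le\lambda\,g_j(s_1,\rho/\sqrt\kappa)$. Hence

$$\frac{\chi_a(s_2,\mathbf b)}{\lambda}\le\widehat\chi_a(\mathbf b)\equiv\int d\mu_a(j)\,g_j\big(s_1,|\mathbf b-\mathbf b_j|/\sqrt\kappa\big). \tag{20}$$

In $\widehat\chi_a$ each term is dilated about its own centre, so a change of variables no longer suffices.

We use instead a known covering inequality. If finitely many discs $B_n$ are replaced by concentric discs $B_n'$ with radii larger by a factor $\sqrt\kappa\ge1$, then

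$$\text{area}\bigcup B_n'\le\kappa\ \text{area}\bigcup B_n . \tag{21}$$

It is an elementary case of the Kneser–Poulsen inequality, proved in the plane in [17]. Related comparisons for Gaussian convolutions are given in [18].

For completeness, here is a proof. Order the discs by non-increasing radii $\rho_n$, and denote their centres by $\mathbf c_n$. Let $\mathbf x$ lie in $B_n'$ and in no earlier $B_i'$. The point $\mathbf z=\mathbf c_n+(\mathbf x-\mathbf c_n)/\sqrt\kappa$ lies in $B_n$. It lies in no earlier $B_i$, since otherwise

$$|\mathbf x-\mathbf c_i|\le(\sqrt\kappa-1)\rho_n+\rho_i\le\sqrt\kappa\,\rho_i .$$

So the area added by $B_n'$ is at most $\kappa$ times the area added by $B_n$. Summing over $n$ gives (21).

To apply it, scatter discs at random according to a Poisson process, with centre $\mathbf b_j$, radius $\rho$ and intensity

$$d\mu_a(j)\,\big[-\partial_\rho g_j(s_1,\rho)\big]\,d\rho .$$

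If the slopes are bounded away from zero, the number of discs is almost surely finite. The number covering a point $\mathbf b$ has a Poisson distribution with mean $\chi_a(s_1,\mathbf b)$. The mean area of the union is therefore $\int(1-e^{-\chi_a(s_1)})\,d^2b$. For the dilated discs it is $\int(1-e^{-\widehat\chi_a})\,d^2b$. By (21), the second integral is at most $\kappa$ times the first. Arbitrarily small slopes are included by monotone convergence.

Using (20) and averaging over $a$, we find

$$2\int T_\lambda\,d^2b\le\kappa\,\sigma_{tot}(s_1), \tag{22}$$

with $T_\lambda$ defined as in (7), now for any $\lambda>0$.

Suppose that $r>\kappa$. If $\lambda\le1$, then $T_\lambda\ge T(s_2)$, and (22) would give $r\le\kappa$. Hence $\lambda>1$, and the first inequality (8) applies. Together with (22) it gives $v\le\kappa m_2/r$, that is, $\lambda\ge L(m_2)/L(\kappa m_2/r)$. This is the third result.

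**(C)** *For every amplitude (1), (19) with $r>\kappa=\ln(s_2/s_0)/\ln(s_1/s_0)$,*

$$\varepsilon^B\ \ge\ \varepsilon_R=\frac1Y\ln\left[\kappa\,\frac{\ln\big(1-2\delta(s_2)\big)}{\ln\big(1-2\kappa\,\delta(s_2)/r\big)}\right]. \tag{23}$$

No slope, form factor or Good–Walker weight enters this bound, and the growth of the opacity did not have to be assumed.

The numerical values follow directly from (6), (14) and (23). For $\delta=0.210,\ 0.246,\ 0.257,\ 0.281$, equation (13) gives the opacities

$$X=1.380,\ 1.862,\ 2.045,\ 2.533\quad(\nu=1),\qquad X=4.06,\ 6.46,\ 7.56,\ 11.07\quad(\nu=2).$$

The first two Gaussian values agree with [3]. We take $\sqrt{s_1}=546$ GeV and the customary scale $s_0=1$ GeV$^2$. The errors below are propagated in quadrature, without correlations.

| Data at $s_2$ | $(\ln r)/Y$ | $\varepsilon_R$ | $\varepsilon_D$ | $\varepsilon_G$ | $\varepsilon_E$ |
|---|---|---|---|---|---|
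| CDF, 1.8 TeV | 0.112 | 0.128(18) | 0.137(14) | 0.149(14) | 0.175(16) |
| TOTEM, 13 TeV | 0.093 | 0.107(8) | 0.113(6) | 0.125(8) | 0.150(12) |
| ATLAS, 13 TeV | 0.085 | 0.093(4) | 0.097(5) | 0.104(6) | 0.117(11) |

The one-channel eikonal fits of [4] give $0.125$ and $0.134$ for the TOTEM data, and $0.101$ and $0.111$ for the ATLAS data. They use more data and a curved trajectory, so the comparison is only indicative, but they agree with the interval (18) within errors.

Unlike (A) and (B), the bound (C) is not claimed to be sharp. It is nevertheless close to the best possible from the three numbers that enter it. For the TOTEM row, a single pole with a constant residue reproduces these numbers with $X(s_1)=1.897$ and $X(s_2)=2.533$, which gives $\varepsilon^B=0.110$ against the bound $0.107$. The dependence on $s_0$ is mild: for $s_0=4$ GeV$^2$ the bound becomes $0.104$.

The same formulae cover other rescattering schemes. If $T=C^{-1}\langle1-e^{-C\chi_a}\rangle$, as in the quasi-eikonal model, then $CT$ has the form (1). Results (A) and (C) then hold with $\delta$ replaced by $C\delta$. The $U$-matrix amplitude

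$$\frac{\chi}{1+\chi/2}=2\int_0^\infty d\xi\,e^{-\xi}\big(1-e^{-\xi\chi/2}\big)$$

belongs to the case $C=1/2$, for which $\varepsilon_D=0.100$ (TOTEM) and $0.089$ (ATLAS).

We can now say how far the extraction proposed in [3] is model independent. With the CDF central values, the Gaussian result $0.149$ is the smallest exponent in the one-channel class of (B), and the largest is $0.175$. Allowing every profile and every set of diffractive eigenstates lowers the minimum only to $0.137$, but removes the upper limit altogether. The ratio $\sigma_{el}/\sigma_{tot}$ thus provides a robust lower bound on the bare intercept. At 13 TeV this bound stays above the soft value $0.08$ for both LHC data sets.

A QCD-like exponent of $0.2$–$0.3$ lies well above $\varepsilon_E$ at 13 TeV, so no single-channel, single-scale eikonal with a log-concave profile can accommodate it. By (A), however, the four cross sections alone cannot exclude it once diffractive fluctuations are allowed. All these statements concern purely absorptive amplitudes. Curved trajectories and Pomeron interactions are covered only when the resulting eikonal has the form (4) or (19).
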